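# Static black hole binaries balanced by an arbitrarily small amount of Vlasov matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct static, axisymmetric, asymptotically flat solutions of the Einstein–Vlasov system with two non-degenerate black holes and no conical singularity. The masses $m_1,m_2$ are arbitrary, the separation $d$ is any large number, and the total energy of the matter is of order $m_1m_2/d$. The matter is a beam of freely falling particles which shuttle between the black holes and turn around behind each of them. Its distribution function is a measure, its energy-momentum tensor is Hölder continuous, and the metric is $C^{2,\alpha}$. As $d\to\infty$ the energy-momentum tensor tends to zero in $L^1$ and $L^\infty$, while the horizons keep their size. Hence the static uniqueness theorem is not stable under the addition of matter obeying the dominant and strong energy conditions.

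## 1 Introduction

### 1.1 Black holes in equilibrium

Two Schwarzschild black holes can be kept at rest in vacuum only by a conical singularity, or strut, on the axis between them [2]. More generally, Bunting and Masood-ul-Alam [4] proved that a static, asymptotically flat vacuum spacetime with non-degenerate horizons is Schwarzschild. For rotating axisymmetric black holes, equilibrium is excluded in the recent preprint [10]. Obstructions in the presence of matter were found by Beig and Schoen [3] and by Cederbaum and Galloway [5].

Balance becomes possible when the hypotheses are changed. The Majumdar–Papapetrou black holes [11] are balanced by extremal charge. With a positive cosmological constant, static binaries were found numerically in [7] and have now been constructed by McCormick [16] and by LeFloch and Rozoy [14]. Among neutral asymptotically flat examples, that of [18] uses a singular ring. Herdeiro and Radu [12] found static binaries numerically, using a scalar field which violates the energy conditions. Numerical rotating binaries with scalar hair appear in [15].

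In this work we ask how much ordinary matter is needed to replace the strut. Equivalently, is the theorem of [4] stable, so that a static spacetime with very little matter must be close to Schwarzschild?

### 1.2 Steady states of the Einstein–Vlasov system

Vlasov matter consists of particles in free fall, so it exerts no force other than gravity. Static axisymmetric solutions without black holes were constructed by Andréasson, Kunze and Rein [1]. Jabiri [13] constructed shells of bound particles around one Kerr black hole. Distribution functions which are measures go back to Einstein's cluster of circular orbits [8]; see also [17].

### 1.3 The main result

We use units with $G=c=1$.

**Theorem 1.** *Let $m_1,m_2>0$. There are $\alpha\in(0,1)$ and $d_0$ such that, for every $d\ge d_0$, the Einstein–Vlasov system has a static, axisymmetric, asymptotically flat solution $(g,f)$, in the sense of Section 3.1, with the following properties as $d\to\infty$.*

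1. *The time slices are diffeomorphic to $\mathbb R^3$ minus two balls. The metric is $C^{2,\alpha}$, including on the axis.*
2. *The boundary consists of two non-degenerate bifurcate Killing horizons, across which $g$ extends smoothly. Their areas are $16\pi m_i^2(1+o(1))$. The axis segment joining them has length $d(1+o(1))$, and the ADM mass is $m_1+m_2+o(1)$.*
3. *The energy-momentum tensor is $C^\alpha$, and its spatial support is compact and disjoint from the horizons. The energy density $\varrho$ seen by static observers satisfies*
$$\int\varrho\,dV=(c_*+o(1))\,\frac{m_1m_2}{d},\qquad \sup\varrho=O(d^{-3/4}),$$
*where $c_*\in(1,3)$ does not depend on $m_1,m_2$.*

**Remark 1.** Vlasov matter obeys the dominant and strong energy conditions. Take $m_1=m_2$ and rescale the ADM mass to $1$. Then $\int\varrho\,dV$ and $\sup\varrho$ are arbitrarily small, yet there are two horizons of area close to $4\pi$ instead of one of area $16\pi$. The answer to the stability question is therefore negative.

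**Remark 2.** The measure $f$ is a continuous superposition of dust streams. We do not know whether it can be replaced by a function. We make no claim about dynamical stability. The beam crosses every surface which separates the black holes, so there is no conflict with [3].

**Remark 3.** Light rays which a black hole sends back to their source were studied by Stuckey [19]. We renormalise the unknowns against a vacuum solution, and lift one equation to $\mathbb R^4$, as in [6, 13]. As in [13], the matter is placed on trapped geodesics of every metric near the background before a fixed point is taken. We recover the constraints from a Cauchy–Riemann system as in Wiseman [20].

## 2 Key ideas of the proof

### 2.1 The mechanism and the main difficulties

The attraction $m_1m_2/d^2$ has to be compensated by a flux of momentum through each plane between the black holes. Bound particles are slow there, so a light cloud of them cannot supply this flux. Fast particles can, with total energy of order $m_1m_2/d$. No effective potential confines them, and we use the black holes as mirrors instead. This causes three difficulties.

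1. **There is no barrier in phase space.** For each energy $E$ and axial angular momentum $\ell$ we use a single closed orbit, found by solving a boundary value problem.
2. **Orbits with $\ell=0$ focus on the axis.** We remove this caustic by spreading $\ell$ over an interval of length about $d^{-5/4}$.
3. **The self-gravity of the beam is not a small perturbation.** Its transverse force is of order $d^{-2}$ but acts over a length $d$, so it displaces the orbits by an amount of order one. We control it by the maximum principle, with explicit constants.

### 2.2 Overview of the proof

Section 3 contains the equations, and Section 4 the Schwarzschild orbits which we use. In Section 5 we solve for the metric, given the matter terms. In Section 6 we construct closed orbits in that metric. In Section 7 we estimate the matter terms which they generate and apply Schauder's fixed point theorem. In Section 8 we recover the remaining Einstein equations and prove regularity on the axis and the horizons.

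## 3 Preliminaries and basic background material

### 3.1 The Einstein–Vlasov system

A solution is a metric $g$ together with a non-negative Radon measure $f$ on the future unit mass shell. The measure is invariant under the geodesic flow, and $\mathrm{Ric}-\frac12\mathrm{Scal}\,g=8\pi T$, where
$$\int T(X,Y)\,d\mathrm{vol}_g=\int g(v,X)\,g(v,Y)\,df$$
for compactly supported vector fields $X,Y$. When $f$ has a density with respect to the Liouville measure, this is the usual system.

### 3.2 Static and axisymmetric solutions

We consider metrics
$$g=-e^{2\nu}dt^2+\sigma^2e^{-2\nu}d\phi^2+e^{2\mu}(d\rho^2+dz^2),\qquad \sigma=\rho B,\quad \mu=\gamma-\nu, \tag{3.1}$$
and put $W=e^{2\gamma}B^{-2}$. The axis is regular where $W=1$.

Let $d\tau$ be $e^{-2\mu}$ times the element of proper time. A geodesic with constants $(E,\ell)$ projects to a solution $x=(\rho,z)$ of
$$\dot x=p,\quad \dot p=\tfrac12\nabla n_\ell^2,\quad |p|^2=n_\ell^2:=n^2-\frac{\ell^2W}{\rho^2},\qquad n^2=e^{2\mu}(E^2e^{-2\nu}-1). \tag{3.2}$$

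Consider a family of periodic solutions, each invariant under $p\mapsto-p$, and a measure $\mathfrak m$ on the family which is even in $\ell$. The measure $f=e^{2\mu}d\tau\,d\mathfrak m\,dt\,d\phi$ is invariant under the geodesic flow. Let $\Pi_{ab}$, $\Pi_0$, $\Pi_\phi$ be the densities, with respect to $d\rho\,dz$, of the push-forwards of $d\tau\,d\mathfrak m$ with the respective weights
$$p_ap_b,\qquad E^2e^{2\mu-2\nu},\qquad \ell^2W/\rho^2 .$$
These are $\sigma e^{2\mu}$ times the non-zero orthonormal components of $T$.

Write $\partial=\frac12(\partial_\rho-i\partial_z)$, and let $\Delta_j$ be the Laplacian of $\mathbb R^j$ acting on functions of $(\rho,z)$. The Einstein equations are
$$\Delta_2\sigma=8\pi\operatorname{tr}\Pi,\qquad \operatorname{div}(\sigma\nabla\nu)=4\pi(\Pi_0+\operatorname{tr}\Pi+\Pi_\phi),\qquad \sigma(\Delta_2\gamma+|\nabla\nu|^2)=8\pi\Pi_\phi, \tag{3.3}$$
together with the constraint $\Phi=0$, where
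$$\Phi=-\partial^2\sigma+2\,\partial\sigma\,\partial\gamma-2\sigma(\partial\nu)^2-2\pi(\Pi_{\rho\rho}-\Pi_{zz}-2i\Pi_{\rho z}).$$

**Lemma 1.** *Suppose that (3.3) holds, but that $W$ is replaced by $We^{-\varpi}$ in (3.2) and in $\Pi_\phi$. Then $\bar\partial\Phi=-2\pi\Pi_\phi\,\partial\varpi$ in $\{\rho>0\}$, in the sense of distributions.*

*Proof.* Integrating $\frac{d}{d\tau}(p_a\varphi(x))$ over closed orbits, for a test function $\varphi$, gives
$$\operatorname{div}\Pi=\operatorname{tr}\Pi\,\nabla\mu-\Pi_0\nabla\nu+\Pi_\phi\nabla(\log\sigma-\nu+\tfrac12\varpi).$$
Differentiating $\Phi$ and using (3.3) gives
$$\bar\partial\Phi=-4\pi\Big[\tfrac12\big((\operatorname{div}\Pi)_\rho-i(\operatorname{div}\Pi)_z\big)-\operatorname{tr}\Pi\,\partial\mu+\Pi_0\partial\nu-\Pi_\phi\partial(\log\sigma-\nu)\Big].\qquad\square$$

**Lemma 2.** *Let $\psi\in C^{2,\alpha}$ be even in $\rho$ and vanish on the axis. Then $\psi\rho^2d\phi^2$ is $C^{2,\alpha}$ in Cartesian coordinates, with norm at most $C\|\psi\|_{C^{2,\alpha}}$.*

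*Proof.* The Cartesian components of $\rho^2d\phi^2$ are homogeneous of degree zero, and those of $\rho^4d\phi^2$ are polynomials. At $(0,z_0)$ the second order Taylor polynomial of $\psi$ is $c(z_0)\rho^2$, with $c\in C^\alpha$. On the ball of radius $\rho/2$ about $(\rho,z_0)$, the remainder has $j$-th derivatives $O(\rho^{2+\alpha-j})$ for $j\le2$. The claim follows from the product rule. $\square$

### 3.3 The Bach–Weyl metric and distorted horizons

The *rods* are the axis segments of half-length $m_1$ and $m_2$ centred at $z=0$ and $z=d$. Their endpoints are the *poles*. Let $U=U_1+U_2$, where
$$e^{2U_i}=\frac{r_++r_--2m_i}{r_++r_-+2m_i}$$
and $r_\pm$ are the distances to the poles of the $i$-th rod. Define $\gamma_0$ by $\partial\gamma_0=2\rho(\partial U)^2$ and $\gamma_0\to0$ at infinity. Then $(B,\nu,\gamma)=(1,U,\gamma_0)$ is the vacuum metric of [2]. On the outer parts of the axis $\gamma_0=0$, and between the rods
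$$e^{\gamma_0}=\frac{d^2-(m_1+m_2)^2}{d^2-(m_1-m_2)^2}. \tag{3.4}$$
Near the rods, $|U_\rho|\le C/\rho$ and $|U_z|\le C/\operatorname{dist}(\cdot,\text{poles})$.

**Proposition 1** (Geroch and Hartle [9]). *Let (3.1) be a vacuum metric with $B=1$ near a rod of half-length $m$. Suppose that $\nu$ is the potential of the rod plus a function $\hat u$ which is smooth and harmonic near the rod in $\mathbb R^3$. Suppose also that $\gamma=0$ on the axis on both sides of the rod. Then $\hat u$ has the same value $\hat u_0$ at both poles, and the metric extends smoothly across a bifurcate Killing horizon. The horizon has spherical sections of area $16\pi m^2e^{-2\hat u_0}$ and surface gravity $e^{2\hat u_0}/4m$.*

## 4 Boomerang geodesics in Schwarzschild spacetime

Take the mass to be $1$. Let $\upsilon$ be the reciprocal of the area radius and $\varphi$ the angle measured from the periapsis. For a geodesic with energy $E>1$ and total angular momentum $L$, put
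$$p_\infty=\sqrt{E^2-1},\qquad s=L/p_\infty,\qquad k=1+E^2/p_\infty^2 .$$
Thus $s$ is the impact parameter, and
$$\Big(\frac{d\upsilon}{d\varphi}\Big)^2=\frac{1+2(k-2)\upsilon}{s^2}-\upsilon^2+2\upsilon^3. \tag{4.1}$$
Let $b$ be the value of $\upsilon$ at the periapsis, $x=\upsilon/b$ and $c=1/(bL^2)$. Then $(dx/d\varphi)^2=(1-x)Q(x)$, where
$$Q=1+x-2b(1+x+x^2)-2c,\qquad s^{-2}=b^2Q(0),\qquad k=2+\frac{c}{bQ(0)} .$$
The angle swept from the periapsis to infinity is $\Theta=\int_0^1((1-x)Q)^{-1/2}dx$. We call the geodesic a *boomerang* if $\Theta=\pi$.

**Lemma 3.** *Let $I=[\sqrt{32},\sqrt{60}]$. There is a smooth function $k:I\to(2,4)$ with $k'>0$ such that the geodesic with parameters $(s,k(s))$ is a boomerang. Along this family $b<1/3$, and $\partial_s\upsilon<0$ at each fixed $\varphi\in(-\pi,\pi)$. Moreover $\partial\Theta/\partial b>0$ at fixed energy.*

*Proof.* For $0\le c<\frac14$ and $0<b<(1-c)/3$, the concave function $Q$ is positive at $0$ and $1$. The function $\Theta$ has positive derivatives in $b$ and $c$. It is less than $\pi$ as $b\to0$ and diverges as $b\to(1-c)/3$. So $\Theta=\pi$ defines a smooth function $b(c)$ with $\dot b<0$, where a dot denotes $d/dc$.

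The function $\dot Q=-2-2\dot b(1+x+x^2)$ is strictly increasing in $x$, and $\int_0^1\dot Q\,Q^{-3/2}(1-x)^{-1/2}dx=0$. Hence $\dot Q(0)<0$, and the same integral over $[x,1]$ is positive for $0<x<1$. Therefore $\dot x\le0$ and $\dot\upsilon<0$ at fixed $\varphi$. The formulas for $s$ and $k$ give $\dot s>0$ and $\dot k>0$.

Since $\partial k/\partial c>0$, the pair $(b,k)$ is a local coordinate system, in which $\Theta_k>0$. Then $\Theta_b\dot b+\Theta_k\dot k=0$ gives $\Theta_b>0$.

It remains to find the range of $s$. At $(b,c)=(\frac14,0)$ we have $Q\ge\frac12$, so $\Theta\le2\sqrt2<\pi$. Thus $b(0)\in(\frac14,\frac13)$, and at $c=0$ we have $k=2$ and $s^{-2}=b^2(1-2b)>1/32$. Since $k-2\ge8c/(1-2c)^2$, the value $k=4$ is attained. There (4.1) gives $s^2=(1+4b)/(b^2(1-2b))$. This exceeds $60$, because for $b>0$
$$1+4b-60b^2(1-2b)=120(b-0.3)^2(b+0.1)+0.4\,b-0.08>0.\qquad\square$$

We write $E(s)$ for the corresponding energy. For mass $m$, we put the periapsis on the negative axis, so that
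$$\rho=m\upsilon^{-1}\sqrt{1-2\upsilon}\,\sin\varphi,\qquad z=-m\upsilon^{-1}(1-\upsilon)\cos\varphi .$$
A boomerang meets the axis only at its periapsis, where $z<-2m$. By Lemma 3, the nearby geodesics with energy $E(s)$ and periapsis on the axis are labelled by their asymptotic slope $\omega=\tan(\pi-\Theta)$.

**Lemma 4.** *For large $z$ these geodesics are the graphs $\rho=\omega z+mP(1/z,\omega,s)$, where $P$ is smooth near $\{0\}\times\{0\}\times I$ and $P(0,0,s)=s$.*

*Proof.* By (4.1), $\pi-\varphi$ is smooth in $(\upsilon,\omega,s)$. At $\upsilon=0$ it equals $\arctan\omega$, and its $\upsilon$-derivative there is $s$ when $\omega=0$. So $\upsilon(\rho-\omega z)$ is smooth and vanishes at $\upsilon=0$. Finally, $1/z$ can replace $\upsilon$ as a coordinate. $\square$

## 5 Reduced Einstein–Vlasov system

### 5.1 Parameters and the set of sources

Put
$$\varepsilon=d^{-2},\qquad \lambda=d^{-5/4},\qquad \delta=d^{-3/2},\qquad w(z)=m_1\Big(1-\frac zd\Big)+m_2\frac zd,\qquad V=\frac{\varepsilon m_1m_2}{w^2}.$$
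Fix non-negative profiles $F\in C_c^\infty(\operatorname{int}I)$ and $\chi\in C_c^\infty(-1,1)$ of integral $1$, with $\chi$ even and
$$F(s)\le1.01\,s/14 .$$
This is possible because $\int_Is\,ds=14$.

We shall choose $\alpha<\frac12$, then $R$, $M$, $M'$ and finally $d$, in this order. We use the following conventions.

- $C$ and $\lesssim$ involve only the masses and the profiles.
- $\lesssim_*$ may also involve $\alpha,R,M,M'$, but not $d$.
- $o(1)$ refers to $d\to\infty$, uniformly in the sources.
- $\eta$ stands for any non-negative quantity bounded by $CR^{-1/2}+o(1)$.

Let $K_1$ be the part in $\{z\le R\}$ of a thin closed neighbourhood of the boomerangs of the first black hole, $s\in I$. Its thickness is independent of $R$. It avoids the rod and meets the axis only where $z\le-\frac32m_1$. Define $K_2$ likewise, with the direction of $z$ reversed. Put
$$Z=[R,d-R],\qquad \mathcal T=K_1\cup K_2\cup\{z\in Z,\ 5w\le\rho\le10w\}.$$

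The sources $S=(S_1,S_2,S_3)$ stand for
$$\rho^{-1}\big(\operatorname{tr}\Pi,\ \ \Pi_0+\operatorname{tr}\Pi+\Pi_\phi,\ \ \Pi_\phi\big). \tag{5.1}$$
All functions of $(\rho,z)$ other than $\sigma$, $\Pi$ and $\Phi$ are extended evenly in $\rho$. We put $\Sigma=4\pi S_2$ and $A(\rho,z)=\int_0^\rho\Sigma\,\rho'd\rho'$.

Let $\mathcal K$ be the set of pairs $(S,a)$ with $a\in[0.99,1.01]$ and $S$ supported in $\mathcal T$, such that:

- **(K1)** $|S_j|\le M'\varepsilon/(\rho+\lambda)$ and $\|S_j\|_{C^\alpha}\le M'\varepsilon\lambda^{-1-\alpha}$.
- **(K2)** On the strip $0\le z\le d$, $\|S_j\|_{C^\alpha}\le M'\varepsilon$ and $\|S_3\|_{C^\alpha}\le M'\varepsilon\lambda^2$.
- **(K3)** For $z\in Z$,
$$0\le\Sigma\le0.73\,V,\qquad A\le9\varepsilon m_1m_2,\qquad |\Sigma(\rho,z)-\Sigma(\bar\rho,z)|\le MV|\rho-\bar\rho|^\alpha .$$

The set $\mathcal K$ is non-empty, convex, and compact in the uniform topology.

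### 5.2 Solving for the renormalised unknowns

Write $\nu=U+u$ and $\gamma=\gamma_0+\xi$. Equations (3.3) become
$$\Delta_4B=8\pi S_1,\qquad \Delta_3u=\frac{\Sigma}{B}-\nabla\log B\cdot\nabla(U+u),\qquad \Delta_2\xi=\frac{8\pi S_3}{B}-2\nabla U\cdot\nabla u-|\nabla u|^2. \tag{5.2}$$
We solve them by convolution with the fundamental solutions, with $B\to1$ at infinity.

Let $D$ be one plus the distance to the nearer centre of a rod. Let $\langle x\rangle$ be one plus the distance to the axis segment $0\le z\le d$, and put $h_j=\langle x\rangle^{-j}d/(d+\langle x\rangle)$.

**Proposition 2.** *For large $d$, each $S$ as above determines $(B,u,\xi)$, of class $C^{2,\alpha}$ off the rods, with the following properties.*

1. *$|B-1|\lesssim_*\delta h_1$, $|\nabla B|\lesssim_*\delta h_2$ and $|u|\lesssim_*\delta\log d$. On unit balls of $\mathbb R^3$, $\|\nabla u\|_{W^{1,5/2}}\lesssim_*\delta h_1$. Also $\xi\in W^{2,6/5}_{loc}(\mathbb R^2)$, and $|\xi|\lesssim_*\delta\log d$ for $|x|\le2d$.*
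2. *On unit balls centred in $\{z\in Z\}$,*
$$\|B-1\|_{C^{2,\alpha}}+\|\nabla u\|_{C^{1,\alpha}}\lesssim_*\delta h_1,\qquad \|\nabla\xi\|_{C^{1,\alpha}}\lesssim_*\delta/D .$$
3. *On any fixed compact set around either centre which avoids the rod, $B-1$, $u$ and $\xi$ are $o(1)$ in $C^{2,\alpha}$.*
4. *For fixed $d$, as $|x|\to\infty$ and with corresponding bounds for derivatives,*
$$B=1+O(|x|^{-2}),\qquad u=\text{const}\cdot|x|^{-1}+O(|x|^{-2}),\qquad \xi=\text{const}\cdot\log|x|+O(|x|^{-1}).$$

*Proof.* Integrating first across the segment and then along it gives, uniformly in $d$,
$$|\cdot|^{-2}*1_{\mathcal T}\lesssim h_1,\quad |\cdot|^{-3}*1_{\mathcal T}\lesssim h_2\ \text{ in }\mathbb R^4,\qquad |\cdot|^{-1}*h_3\lesssim\log d,\quad |\cdot|^{-2}*h_3\lesssim h_1\ \text{ in }\mathbb R^3 .$$
The weights vary by bounded factors on unit balls. So we may measure the sources in $L^p$ on unit balls, treating the nearby part by the Calderón–Zygmund and Sobolev inequalities.

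*The function $B$.* By (K1), the local $L^5(\mathbb R^4)$ norm of $S_1$ is $\lesssim_*\varepsilon\lambda^{-2/5}=\delta$. This gives the bounds on $B$. Near the rods $B$ is harmonic, so $|B_\rho|\lesssim_*\delta\rho$ there.

*The function $u$.* The local $L^{5/2}(\mathbb R^3)$ norms of $\Sigma/B$ and of $\nabla\log B\cdot\nabla U$ are now $\lesssim_*\delta h_3$. Since $h_1h_2\le h_3$, the equation for $u$ is a contraction in the norm $\sup h_1^{-1}\|\nabla u\|_{W^{1,5/2}(\text{unit ball})}$. This gives the bounds on $u$.

*The function $\xi$.* We have $|u_\rho/\rho|\le|\nabla^2u|$. Hardy's inequality controls $|\nabla u|/\operatorname{dist}(\cdot,\text{poles})$, and $\nabla u\in L^{15}_{loc}$. Hence the right-hand side of the equation for $\xi$ has local $L^{5/2}(\mathbb R^3)$ norm
$$\lesssim_*\ \delta h_1D^{-2}+\delta^2h_1^2+\varepsilon\lambda^2h_3 .$$
By Hölder's inequality the same bound holds in $L^{6/5}(\mathbb R^2)$. The integral of this bound over the plane is $\lesssim\delta$, which proves item 1.

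Now let $z\in Z$. Points at distance at least $D/2$ contribute $\lesssim_*\delta/D$ to $\nabla\xi$. So do the nearer points, because $\delta d\log d\to0$. Items 2 and 3 then follow from the interior Schauder estimates, using (K2) and $\varepsilon\lambda^{-1-\alpha}\to0$. Item 4 follows because the right-hand sides for $u$ and $\xi$ are $O(|x|^{-5})$ and $O(|x|^{-4})$. $\square$

## 6 Closed orbits in the perturbed metric

Fix $(S,a)\in\mathcal K$ and the corresponding metric. We use the parameters
$$E=E(s),\qquad \ell=\lambda y,\qquad (s,y)\in I\times[-1,1].$$

### 6.1 The orbits near the black holes

At this stage $W$ need not be constant on the axis, so we correct it. Let $c_1=W(0,-2m_1)$ and $c_2=W(0,d+2m_2)$. Take fixed smooth cut-offs $\beta_i$, equal to $1$ near the intersection of $K_i$ with the axis, and compactly supported in $\{z<-m_1\}$ and $\{z>d+m_2\}$ respectively. Put
$$\varpi=\sum_i\beta_i\log\big(W(0,z)/c_i\big),\qquad \widetilde W=We^{-\varpi}. \tag{6.1}$$
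An *orbit* is a solution of (3.2) with $\widetilde W$ in place of $W$. We shall see that $\varpi=0$ at the fixed point.

Near the first black hole, orbits are projections of zero-energy trajectories of the Hamiltonian $\frac12(|p|_h^2-n^2)$ on $\mathbb R^3$, where
$$h=d\rho^2+dz^2+c_1\widetilde W^{-1}\rho^2d\phi^2,\qquad p_\phi=\sqrt{c_1}\,\ell .$$
By Lemma 2 and Proposition 2, this Hamiltonian converges in $C^{2,\alpha}$ to the smooth Schwarzschild one. The convergence holds on a neighbourhood of the boomerangs up to $z=2R$. Hence the flows converge in $C^{1,\alpha}$.

**Lemma 5.** *Let $|\kappa|\le R^{-3/2}$. There is an orbit, which we call a cap, that starts near the periapsis of the boomerang and stays in $K_1$ until it meets $z=R$ with slope $d\rho/dz=\kappa$. If $y\ne0$ it starts from rest. At $z=R$,*
$$\rho-R\kappa=m_1s+\psi_1(s,y,\kappa),$$
*where $\psi_1=\psi^0(1/R,s,\kappa)+o(1)$ in $C^{1,\alpha}$. The function $\psi^0$ is smooth and $\psi^0(0,s,0)=0$. The same holds at the second black hole, with $z$ reversed.*

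*Proof.* Start at the Cartesian point $(Y_0,0,z_0)$, with momentum along the second coordinate axis. The relation $Y_0|p|=\sqrt{c_1}\,\ell$ determines $Y_0$ by the implicit function theorem. For $\ell\neq0$ the projected orbit starts from rest.

In Schwarzschild with $\ell=0$, Lemma 3 allows us to replace $z_0$ by $\omega$. Lemma 4 then gives
$$\kappa=\omega-m_1R^{-2}\partial_1P,\qquad \rho-R\kappa=m_1P+m_1R^{-1}\partial_1P .$$
The first relation can be solved smoothly for $\omega$, and this defines $\psi^0$. The geodesic stays within $O(R^{-1/2})$ of the boomerang up to $z=2R$. For fixed $R$, the general case follows from the convergence of the flows and the implicit function theorem. $\square$

### 6.2 The boundary value problem for the beam

Over $Z$ we write an orbit as a graph $\rho=r(z)$. With $N=\log n_\ell$, its equation is
$$r''=(1+r'^2)(N_\rho-r'N_z). \tag{6.2}$$
Extend $r$ to $[0,d]$ as a $C^1$ function which is affine outside $Z$. The graph joins two caps if
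$$r(0)=m_1s+\psi_1(s,y,r'(R)),\qquad r(d)=m_2s+\psi_2(s,y,-r'(d-R)). \tag{6.3}$$

We work in $X=C^1([0,d])$, with
$$\|r\|=\max\Big(\sup\frac{|r|}{w},\ \sup\frac{|r'|}{\vartheta}\Big),\qquad \vartheta=\frac{R^{1/2}}d+(R+z)^{-3/2}+(R+d-z)^{-3/2},$$
and in the closed convex set $\mathcal O=\{5.5\,w\le r\le9w,\ |r'|\le\vartheta\}$.

For bounded $q\ge0$, let $\mathcal G_q$ be the Dirichlet Green operator of $-\partial_z^2+q$ on $[0,d]$. Let $G_q$ be its kernel, and write $\mathcal G=\mathcal G_0$.

**Lemma 6.**

1. *If $h\ge0$ and $-h''+qh\ge0$, then $\mathcal G_q(Vh)\le h/6$. In particular $\mathcal G(Vw)\le w/6$.*
2. *If $|\varphi|\le V$, then $|(\mathcal G\varphi)'|\lesssim R^{-1/2}\vartheta$.*
3. *If $|\varphi|\le1_Z(D^{-3}+\vartheta D^{-2})$, then $\|\mathcal G\varphi\|\le\eta$.*
4. *$\|\mathcal G\varphi\|\lesssim d\int|\varphi|$ and $\|\mathcal G(1_Z\varphi')\|\lesssim d\sup|\varphi|$.*

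*Proof.* The maximum principle gives $G_q(z,z')h(z')\le G_q(z',z')h(z)$ and $G_q\le G_0$. Writing $m_2/m_1=e^{2x}$, we have
$$\int_0^dG_0(z,z)V\,dz=\int_0^1\frac{t(1-t)\,m_1m_2}{((1-t)m_1+tm_2)^2}\,dt=\frac{x\coth x-1}{2\sinh^2x}\le\frac16 .$$
This proves item 1. The other items follow from the formula $G_0=\min(z,z')(d-\max(z,z'))/d$, with one integration by parts for the last bound. $\square$

From now on, $A$ and $\Sigma$ are evaluated along the graph and multiplied by $1_Z$.

**Lemma 7.** *For $r\in\mathcal O$, problem (6.2)–(6.3) is equivalent to*
$$r=sw+\mathcal G\big(k(s)A/r\big)+\mathcal E(r,s,y). \tag{6.4}$$
*The map $\mathcal E:\mathcal O\times I\times[-1,1]\to X$ has $C^{1,\alpha}$ norm at most $\eta$, and $\partial_y\mathcal E=o(1)$.*

*Proof.* The affine interpolation of $\psi_1,\psi_2$ contributes $\eta$, by Lemma 5. It remains to examine the right-hand side of (6.2). We measure each term, at fixed $z$, in the $C^{1,\alpha}$ norm with respect to $(r,r'/\vartheta,s,y)$. We have
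$$\nabla N=\nabla\gamma-\tilde k\nabla\nu+O(\lambda^2),\qquad \tilde k=1+\frac{E^2}{E^2-e^{2\nu}},\qquad \tilde k-k=O(D^{-1}+\delta\log d).$$

The terms containing $\nabla U$ or $\nabla\gamma_0$ are $O(D^{-3}+\vartheta D^{-2})$. They contribute $\eta$, by item 3 of Lemma 6.

Call a term *negligible* if the integral of its norm over $Z$ is $\lesssim_*\delta\log d$. Such a term contributes $o(1)$, by item 4 of Lemma 6. By Proposition 2, the terms containing $\nabla\xi$, $\lambda^2$, $r'\nabla u$ or $(\tilde k-k)u_\rho$ are negligible. Only $-ku_\rho$ is left.

By (5.2), $\Delta_3u=\Sigma+e$, where $\|e\|_{C^\alpha}\lesssim_*\delta(D^{-2}+\delta)$ on unit balls. Therefore
$$u_\rho=\frac A\rho+\frac1\rho\int_0^\rho e\,\rho'd\rho'-\partial_z\Upsilon,\qquad \Upsilon=\frac1\rho\int_0^\rho u_z\,\rho'd\rho' .$$
The term containing $e$ is negligible. Along the graph,
$$\partial_z\Upsilon=\frac d{dz}\big[\Upsilon(r(z),z)\big]-r'\,\partial_\rho\Upsilon .$$
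Both $\Upsilon$ and $\partial_\rho\Upsilon$ are $\lesssim_*\delta$ in $C^{1,\alpha}$. So the second term is negligible, and the first contributes $\lesssim_*d\delta=o(1)$ by the last bound in Lemma 6.

Finally, $y$ enters only through the $O(\lambda^2)$ term and the $o(1)$ parts of $\psi_1,\psi_2$. $\square$

**Proposition 3.** *For $R$ large and then $d$ large, (6.4) has a unique solution $r(\cdot\,;s,y)\in\mathcal O$. It is $C^{1,\alpha}$ in $(s,y)$, with norm at most $C(1+M)$, and $\|\partial_yr\|=o(1)$. The function $J=\partial_sr$ satisfies $\|J\|\le C$, and*
$$r\ge(s-\eta)w,\qquad J\ge(0.8-\eta)w. \tag{6.5}$$
*If $\bar J$ corresponds to $(\bar s,y)$, then*
$$|J-\bar J|\le\big(1.3\,C^\alpha M+\eta M+C\big)\,|s-\bar s|^\alpha J. \tag{6.6}$$

*Proof.* Put $q=kA/r^2$. By (K3) and $k<4$, on $\mathcal O$ we have
$$0\le k\Sigma\le2.92\,V,\qquad 0\le q\le1.2\,V,\qquad 0\le kA/r\le1.2\cdot5.5\,Vw .$$

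*Existence.* By Lemma 6, the right-hand side of (6.4) lies between $(s-\eta)w$ and $(s+1.1+\eta)w$. Its derivative is at most $\eta\vartheta$ in absolute value. So it lies in the interior of $\mathcal O$. The derivative of $kA/r$ with respect to $r$ is $k\Sigma-q$, and $2.92/6<\frac12$. So the map is a contraction with constant $\frac12$. Existence, uniqueness and the bounds on the dependence on $(s,y)$ follow.

*The lower bound on $J$.* Differentiating (6.4) shows that $\|J-J_0\|\le\eta$, where
$$-J_0''+qJ_0=k\Sigma J_0+k'A/r,\qquad J_0=w\ \text{ at } z=0,d .$$
Let $h$ solve $-h''+qh=0$ with the same boundary values. Then $h\le w$, so $h=w-\mathcal G(qh)\ge0.8\,w$. The Neumann series for $J_0=h+\mathcal G_q(k\Sigma J_0+k'A/r)$ converges and has non-negative terms, because $k'>0$. Hence $J_0\ge0.8\,w$, which proves (6.5). It also follows that $-J_0''+qJ_0\ge0$.

*The Hölder bound.* Let $\bar\Sigma$ denote $\Sigma$ along the graph with parameters $(\bar s,y)$. The difference $H=J-\bar J$ satisfies
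$$H=\mathcal G\big((k\bar\Sigma-q)H+k(\Sigma-\bar\Sigma)J\big)+\mathcal R,\qquad \|\mathcal R\|\le(C+\eta M)|s-\bar s|^\alpha .$$
Here we used Lemma 7, the bound $\|H\|\le C(1+M)|s-\bar s|^\alpha$, and the fact that $q$ and $k'A/r$ are Lipschitz in $s$ with constant $CV$.

The part of $H$ due to $\mathcal R$ has norm at most $2\|\mathcal R\|$. The other part solves
$$H_1=\mathcal G_q\big(k\bar\Sigma H_1+k(\Sigma-\bar\Sigma)J\big),\qquad |\Sigma-\bar\Sigma|\le MV(C|s-\bar s|)^\alpha .$$
We apply item 1 of Lemma 6, with $h=J_0$, to each term of its Neumann series. This gives
$$|H_1|\le(1+\eta)\,\frac{4M}{6-2.92}\,(C|s-\bar s|)^\alpha J_0 .$$
Since $4/3.08<1.3$, (6.6) follows. $\square$

For $y\ne0$, the two caps and the graph form an orbit joining two points of rest. Run in both directions, it is periodic and invariant under $p\mapsto-p$. It depends on $y$ only through $y^2$.

## 7 The matter terms and the fixed point

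We give this family of orbits the measure
$$d\mathfrak m=\frac{a\,\varepsilon m_1m_2}{4\pi p_\infty(s)}\,F(s)\chi(y)\,ds\,dy .$$
Let $\Pi$ denote its moments, computed with $\widetilde W$, and define $S^+$ by (5.1).

### 7.1 Regularity of the matter terms

**Proposition 4.** *The constants $\alpha,R,M,M'$ can be chosen so that, for large $d$, $S^+$ is supported in $\mathcal T$ and satisfies (K1)–(K3). All components of $\Pi$ are continuous in $\{\rho>0\}$.*

*Proof.* The support property follows from Lemma 5 and the definition of $\mathcal O$.

*Step 1: the beam.* Each orbit crosses a plane $z\in Z$ twice, with $|p_z|=n_\ell/\sqrt{1+r'^2}$. By (6.5), $s\mapsto r$ is increasing. Hence $\Sigma^+=\int\Sigma_y\,\chi(y)\,dy$, where
$$\Sigma_y(r,z)=2a\,\varepsilon m_1m_2\,\frac{kF\,\Omega}{rJ},\qquad \Omega=\frac{(E^2e^{2\mu-2\nu}+n^2)\sqrt{1+r'^2}}{k\,p_\infty n_\ell}.$$
We have $|\Omega-1|\le\eta$, and $\Omega$ is Lipschitz in $s$ with constant $C$. By (6.5) and the choice of $F$,
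$$\Sigma_y\le(1+\eta)\,\frac{2\cdot4\cdot(1.01)^2}{14\cdot0.8}\,V\le(1+\eta)\,0.729\,V,\qquad \int\Sigma_y\,\rho\,d\rho\le(1+\eta)\,8.08\,\varepsilon m_1m_2 .$$
These give the first two bounds in (K3) once $\eta$ is small.

All factors of $\Sigma_y$ other than $1/J$ are Lipschitz in $s$, and $|s-\bar s|\le C|r-\bar r|$. By (6.6), the Hölder constant of $\Sigma_y/V$ in $\rho$ is therefore at most
$$\big(0.73\cdot1.3\,C^{2\alpha}+\eta\big)M+C .$$
Since $0.73\cdot1.3=0.949$, we can choose $\alpha$ small and then $R$ large so that the bracket is at most $0.98$ for large $d$. Taking $M=50C$ completes the proof of (K3).

The other moments are given by similar formulas, in which $r$, $r'$ and $J$ are Lipschitz in $z$. The moment $\Pi_\phi$ has an extra factor $\lambda^2$. This gives (K1) and (K2) over $Z$.

*Step 2: the caps away from the axis.* In the rest of the proof, constants may depend on $\alpha,R,M$, but not on $M'$. We use the Hamiltonian flow of Section 6.1 up to $z=2R$.

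By Proposition 3, the slope $\kappa=r'(R)$ satisfies $|\partial_s\kappa|\le CR^{-3/2}$ and $\partial_y\kappa=o(1)$. So the caps are bounded in $C^{1,\alpha}$ as functions of $(s,y,\tau)$, and their $y$-derivatives are $o(1)$. They are $o(1)$-close in $C^1$ to planar Schwarzschild geodesics whose asymptotic slope satisfies $|\omega|+|\partial_s\omega|\le CR^{-3/2}$.

For these geodesics, the map from $(s,\tau)$ to the position in their plane is a local diffeomorphism. On a fixed region $z\le R_0$ this follows from $\partial_s\upsilon<0$. For $R_0\le z\le2R$, Lemma 4 gives $\partial_s\rho=m_1+O(R_0^{-1}+R^{-1/2})$.

Consider a map which is bounded in $C^{1,\alpha}$ and whose Jacobian is bounded below. By a partition of unity, it pushes compactly supported $C^\alpha$ densities forward to $C^\alpha$ densities. We apply this for each $y$ and integrate in $y$. The part of the caps with $|\tau|\ge\tau_0>0$ then contributes $O(\varepsilon)$ to $S^+$ in $C^\alpha$, and $O(\varepsilon\lambda^2)$ to $S_3^+$.

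*Step 3: the caps near the axis.* Let $|\tau|\le2\tau_0$, with $\tau_0$ small, so that these points lie outside the strip $0\le z\le d$. The horizontal momentum $p_\perp$ does not vanish. Let $\theta$ be the angle from the horizontal position vector to $p_\perp$, and put
$$X_1=\rho\cos\theta,\qquad X_2=\rho\sin\theta=\frac{\sqrt{c_1}\,\lambda y}{|p_\perp|}.$$
The map $(s,y,\tau)\mapsto(X_1,X_2/\lambda,z)$ is bounded in $C^{1,\alpha}$. Its Jacobian is bounded below, for three reasons:

- $\partial_y(X_1,z)=o(1)$;
- $\partial_y(X_2/\lambda)=\sqrt{c_1}/|p_\perp|+o(1)$;
- the Jacobian of $(X_1,z)$ with respect to $(s,\tau)$ is bounded below, by Step 2.

The weights which define $\Pi$ are polynomials in $\cos\theta,\sin\theta$ whose coefficients are $C^\alpha$ in $(s,y,\tau)$. Since $dX_1dX_2=\rho\,d\rho\,d\theta$, the contribution to each component of $\Pi/\rho$ has the form
$$\frac\varepsilon\lambda\int_0^{2\pi}\mathfrak F\Big(\rho\cos\theta,\frac{\rho\sin\theta}\lambda,z,\theta\Big)\,d\theta,$$
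where $\mathfrak F$ is bounded in $C^\alpha$ and has bounded support. The integrand vanishes outside a set of angles of measure $O(\lambda/(\rho+\lambda))$. This gives both bounds in (K1). We finally choose $M'$ larger than all the constants obtained. $\square$

### 7.2 The balance condition

On the plane $z=d/2$, define
$$\mathfrak B=\int_0^\infty\frac{\sigma_z\gamma_z+\sigma(\nu_\rho^2-\nu_z^2)-8\pi\Pi_{zz}}{\sigma_\rho}\,d\rho .$$

**Lemma 8.** $\mathfrak B=4\varepsilon m_1m_2\,(1-a+o(1))$.

*Proof.* On this plane, Proposition 2 gives $|B-1|+|\sigma_\rho-1|\lesssim_*\delta$, $|\sigma_z|+|\nabla u|\lesssim_*\delta h_1$ and $|\gamma_z|\lesssim_*\delta/d$. So the terms containing $\sigma_z$ or $\nabla u$ contribute $\lesssim_*\delta/d+\delta^2\log d=o(\varepsilon)$.

Next, $\int\rho|\nabla U|^2d\rho\lesssim\varepsilon$, and by (3.4)
$$\int\rho(U_\rho^2-U_z^2)\,d\rho=-\gamma_0(0,d/2)=4\varepsilon m_1m_2(1+o(1)).$$
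Finally, $|p_z|=p_\infty+o(1)$ on this plane. Hence
$$8\pi\int\Pi_{zz}\,d\rho=16\pi\int|p_z|\,d\mathfrak m=4a\,\varepsilon m_1m_2(1+o(1)).\qquad\square$$

### 7.3 The fixed point

Put $a^+=a+\mathfrak B/(4\varepsilon m_1m_2)$, so that $a^+=1+o(1)$. For large $d$, the map $(S,a)\mapsto(S^+,a^+)$ sends $\mathcal K$ to itself.

This map is continuous. Indeed, uniform convergence in $\mathcal K$ implies convergence in $C^{\alpha'}$ for $\alpha'<\alpha$, and hence local $C^2$ convergence of the metrics off the rods. The orbits then converge, by uniqueness in Proposition 3. So $S^+$ converges weakly, and by compactness uniformly. The number $\mathfrak B$ converges by dominated convergence.

Schauder's theorem gives a fixed point. At this point (3.3) holds, $\mathfrak B=0$ and $a=1+o(1)$.

## 8 Proof of the main result

We now fix the solution obtained in Section 7.3.

### 8.1 The constraint

**Proposition 5.** $\Phi=0$ *and* $\varpi=0$.

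*Proof.* We first determine the boundary values of $\Phi$ on $\rho=0$.

Off the rods, $\Pi=O(\rho)$, and $B,\nu,\gamma$ are even and $C^2$. Hence
$$\Phi(0,z)=-\tfrac i4B\,\partial_z\log W. \tag{8.1}$$

Near an interior point of a rod, $U-\log\rho$ and $\gamma_0-\log\rho$ are smooth and even. By (5.2), so are $B$, $u$ and $\xi$. With $\nu'=\nu-\log\sigma$ and $\gamma'=\gamma-\log\sigma$,
$$\Phi=-\partial^2\sigma+2\partial\sigma\,\partial(\gamma'-2\nu')-2\sigma(\partial\nu')^2 .$$
This is again continuous up to $\rho=0$ and purely imaginary there.

Near a pole, the equation for $\gamma_0$ gives
$$\Phi=-\partial^2\sigma+2\rho\,\partial B\,\partial\gamma_0+2\partial\sigma\,\partial\xi-4\sigma\,\partial U\,\partial u-2\sigma(\partial u)^2 .$$
Here $\rho\nabla U$ and $\rho\nabla\gamma_0$ are bounded. Also $\nabla\xi\in L^3_{loc}(\mathbb R^2)$ and $\nabla u\in L^{15}_{loc}(\mathbb R^3)$, so that $\nabla u\in L^4_{loc}(\mathbb R^2)$. Thus $\Phi$ is square integrable near each pole.

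Extend $\Phi$ to the plane by $\Phi(-\rho,z)=-\overline{\Phi(\rho,z)}$. The extension is continuous off the poles. By Lemma 1 it is holomorphic off the support of $\varpi$. Square integrability makes the singularities at the poles removable. By Proposition 2, $\Phi\to0$ at infinity.

So $\Phi$ is the Cauchy transform of $\bar\partial\Phi$, whose support has bounded area. By (K1), $\Pi_\phi\lesssim_*\varepsilon$. By (6.1) and (8.1), $|\nabla\varpi|\lesssim\sup|\Phi|$. Lemma 1 now gives $\sup|\Phi|\lesssim_*\varepsilon\sup|\Phi|$. Hence $\Phi=0$ for large $d$, and then $\varpi=0$. $\square$

The orbits are therefore projections of geodesics of $g$. With the measure $f$ of Section 3.2, all the Einstein–Vlasov equations hold in $\{\rho>0\}$.

### 8.2 Regularity on the axis

By (8.1), $W$ is constant on each of the three parts of the axis.

At infinity, the equation $\Phi=0$ gives $\nabla\gamma=O(|x|^{-3})$. So the logarithmic term of $\xi$ vanishes and $\gamma=O(|x|^{-2})$. Hence $W=1$ on the two outer parts.

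For the middle part, we combine $\operatorname{Re}\Phi=0$ with the first equation of (3.3) and obtain
$$\sigma_\rho\,\partial_\rho(\gamma-\log\sigma_\rho)=\sigma_z\gamma_z+\sigma(\nu_\rho^2-\nu_z^2)-8\pi\Pi_{zz}.$$
Integration along $z=d/2$ gives $\log W(0,d/2)=-2\mathfrak B=0$.

Thus $W=1$ on the whole axis off the rods. By Lemma 2, $g$ is $C^{2,\alpha}$ there. The measure $f$ gives no mass to the axis, so the equations hold everywhere and $T\in C^\alpha$.

### 8.3 The horizons

Near the $i$-th rod the metric is vacuum and $\sigma$ is harmonic. Let $\zeta$ be its harmonic conjugate, with $\zeta_z=\sigma_\rho$. The map $z+i\rho\mapsto\zeta+i\sigma$ is holomorphic, with derivative $1+o(1)$. It sends the rod to a rod of half-length $\hat m_i=m_i+o(1)$, whose potential we call $\hat U$.

In the coordinates $(\sigma,\zeta)$ the metric has the form (3.1) with $B=1$, and $\gamma$ is replaced by $\gamma-\log|\nabla\sigma|$. The latter vanishes on the axis, because $W=1$.

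Near the rod, $e^{2U_i}$ is comparable to $\operatorname{dist}(\cdot,\text{rod})^2/\operatorname{dist}(\cdot,\text{poles})$, and the same holds for $e^{2\hat U}$. So $\hat u=\nu-\hat U$ is bounded. It is harmonic off the axis, and hence extends smoothly across it.

At a pole, $\hat u=u+U_j+\frac12\log(\hat m_i/(m_iB))=o(1)$, where $j\ne i$. Proposition 1 gives the extension across the horizon, its non-degeneracy, and the area $16\pi m_i^2(1+o(1))$.

### 8.4 The asymptotics and the amount of matter

At infinity, $B-1$ and $\gamma$ are $O(|x|^{-2})$, and $\nu=-M_{\rm ADM}/|x|+O(|x|^{-2})$, with corresponding bounds for derivatives. So $g$ is asymptotically flat with mass $M_{\rm ADM}$. By Proposition 2, $|M_{\rm ADM}-m_1-m_2|\lesssim_*\delta d=o(1)$.

The length of the middle part of the axis is $\int Be^{-\nu}dz=d(1+o(1))$.

The energy density is $\varrho=\Pi_0/(\sigma e^{2\mu})$. By (K1), $\sup\varrho\lesssim_*\varepsilon/\lambda=d^{-3/4}$. The total energy is $2\pi\int\Pi_0e^{-\nu}d\rho\,dz$, and the caps contribute $O(\varepsilon)$ to it. On the beam, $\mu$, $\nu$ and $r'$ are $o(1)$ except on a portion of length $o(d)$. Hence
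$$\int\varrho\,dV=(1+o(1))\,4\pi d\int\frac{E^2}{p_\infty}\,d\mathfrak m=(c_*+o(1))\,\frac{m_1m_2}d,\qquad c_*=\int_I(k-1)F\,ds\in(1,3).$$
This completes the proof of Theorem 1. $\square$
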